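\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}

\keywords{fixed point, uniformly Lipschitzian mappings, compactness, minimal displacement, Lipschitz retracts, periodic mappings}

\begin{document}

\title[Compactness and uniformly Lipschitzian mappings]{Compactness and the Fixed Point Property for uniformly Lipschitzian mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed convex subset of a Banach space is compact if and only if every uniformly Lipschitzian mapping of the set into itself has a fixed point. This answers a question left open by the theorem of Lin and Sternfeld. More precisely, there is an absolute constant $L$ such that every noncompact closed convex bounded set $C$ admits a fixed point free mapping $T$ with $T^7=T$, all of whose iterates are $L$-Lipschitzian. The minimal displacement of $T$ can be chosen either comparable to the measure of noncompactness of $C$ or equal to zero. As a consequence, a Banach space has the Schur property exactly when its weakly compact convex sets have the fixed point property for uniformly Lipschitzian mappings. Examples in Hilbert space show that the form of the result is optimal: positive displacement can be achieved on every such set with $T^{n+1}=T$ if and only if $n$ has two distinct prime divisors, and in general $T$ cannot be a bi-Lipschitz bijection.
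\end{abstract}

\maketitle

\section{Introduction}

By Schauder's theorem, every continuous self-mapping of a compact convex set has a fixed point. Much of metric fixed point theory tries to exchange compactness for a restriction on the mapping. Continuity allows no such exchange \cite{Klee}, and neither does a Lipschitz condition: Lin and Sternfeld \cite{LS} proved that every noncompact closed convex bounded set admits a Lipschitzian self-mapping without approximate fixed points. Nonexpansive mappings, on the other hand, have fixed points on many noncompact sets, and a proof that this is so on all closed convex bounded subsets of reflexive spaces has recently been announced \cite{OAI}.

Between these two classes lie the uniformly $L$-Lipschitzian mappings of Goebel and Kirk \cite{GK}, whose iterates share a Lipschitz constant $L$. On noncompact sets, fixed point theorems for them come with a bound on $L$. In Hilbert space the classical bound is $L<\sqrt2$ \cite{Lif}, recently raised to the optimal $L<\pi/2$ \cite{Ma}. For affine mappings on closed convex bounded subsets of $L_1(\mu)$, Dom\'{\i}nguez Benavides and Jap\'on \cite{DJ} obtained the sharp bound $L<2/t(C)$, where $t(C)\in[1,2]$ measures how far $C$ is from being closed in measure. For affine mappings no bound at all is needed when the set is weakly compact. Is there any noncompact closed convex set on which no bound is needed for general mappings?

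Infinite dimensional balls are not such sets. If $R$ is the Lipschitz retraction of the ball onto the sphere given by \cite{BS}, then $T=-R$ is fixed point free and $T^3=T$. Dom\'{\i}nguez Benavides and Jap\'on \cite{DJ1} showed that in $\ell_1$ the fixed point property for uniformly Lipschitzian mappings does characterize compactness. For arbitrary sets the problem is recorded as open by Barroso and Ferreira \cite[Question $\mathcal Q2$]{BF}. We will show that the characterization holds in every Banach space, and that a single value of $L$ serves for all sets.

Section 2 contains the notation and the topological facts that we need. In Section 3 we prove the main theorem: every noncompact closed convex bounded set admits a fixed point free, uniformly $L$-Lipschitzian mapping with $T^7=T$, where $L$ is an absolute constant. The minimal displacement can be made positive or zero at will, so that Questions $\mathcal Q1$ and $\mathcal Q2$ of \cite{BF} are answered by the same mapping. We deduce the characterization of compactness, a characterization of the Schur property, and a version for H\"older mappings.

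The period $6$ is not an accident of the proof. In Section 4 we exhibit a noncompact set in $\ell_2$ on which every continuous mapping with $T^{n+1}=T$ has approximate fixed points whenever $n$ is a prime power. In particular, the argument for the ball has no analogue for general convex sets. A second example shows that the identity $T^7=T$ cannot be improved to $T^6=I$.

As in \cite{LS}, we place inside the convex set a finite dimensional polyhedron which is an absolute Lipschitz retract. The difficulty is to find one that carries a fixed point free isometry. That periods other than prime powers permit fixed point free periodic maps of finite dimensional contractible spaces was discovered by Conner and Floyd \cite{CF}; see also Kister \cite{Kis} and Oliver \cite{Oli}. The Conner--Floyd construction uses an infinite mapping telescope. Such a polyhedron has infinite intrinsic diameter, so it cannot be a Lipschitz retract of a bounded convex set. We use instead the Eilenberg swindle, familiar from Wall's finiteness theory \cite{Wall}, to build a polyhedron in which every small piece can be contracted inside a piece of controlled size.

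\section{Preliminaries}

Banach spaces are real. We denote by $|T|$ the Lipschitz constant of a mapping $T$. A self-mapping is \emph{uniformly $L$-Lipschitzian} if $|T^j|\le L$ for all $j\ge1$. The \emph{minimal displacement} of $T:C\to C$ is
$$
d(T)=\inf_{x\in C}\|x-Tx\|.
$$
For a bounded subset $C$ of a Banach space $E$, the Hausdorff measure of noncompactness $\chi(C)$ is the infimum of those $r>0$ such that $C$ can be covered by finitely many balls of $E$ of radius $r$. Thus $\chi(C)=0$ if and only if $C$ is relatively compact.

We identify the elements of a set $V$ with the unit vectors of $\ell_1(V)$. A \emph{simplex} is the convex hull of a finite subset of $V$, and a \emph{complex} is a union of simplices. We denote by $\Delta_k(V)$ the union of all the simplices with at most $k$ vertices. Complexes carry the metric of $\ell_1(V)$, so that simplicial isomorphisms are isometries. Statements about homotopy and homology of infinite complexes refer to the usual CW topology, in which every compact set lies in a finite subcomplex. We write $\widetilde H_*$ for reduced homology with integer coefficients.

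\begin{lem}\label{glue}
Let $f$ be a mapping from a complex into a complex. If $f$ is $M$-Lipschitzian on each simplex, where $M\ge1$, then $|f|\le 2M$.
\end{lem}

\begin{proof}
Given $x,y$, let $x\wedge y$ be their coordinatewise minimum and put $s=\|x\wedge y\|_1=1-\|x-y\|_1/2$. If $s=0$, then $\|fx-fy\|_1\le2=\|x-y\|_1$. Otherwise $z=(x\wedge y)/s$ shares a simplex with $x$ and a simplex with $y$, and its distance to each of them is at most $2(1-s)=\|x-y\|_1$.
\end{proof}

The \emph{join} of two nonempty complexes with disjoint vertex sets is
$$
A*A'=\{(1-t)a+ta':\ a\in A,\ a'\in A',\ 0\le t\le 1\}.
$$
We will use the following standard facts (see \cite{Mil} for the first two).
\begin{itemize}
\item[(J1)] Each group $\widetilde H_i(A*A')$ is a direct sum of groups of the form $\widetilde H_a(A)\otimes\widetilde H_b(A')$ and $\operatorname{Tor}(\widetilde H_a(A),\widetilde H_b(A'))$.
\item[(J2)] If $A$ is connected, then $A*A'$ is simply connected.
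\item[(J3)] A simply connected complex with $\widetilde H_*=0$ is contractible.
\end{itemize}

Fix a free ultrafilter $\U$ on $\N$, to which the words ``almost all'' will refer. Let $(Y_i)$ be a sequence of subcomplexes of a complex $X$. The vertices of the \emph{ultraproduct} $(Y_i)_\U$ are the sequences $(v_i)$, with $v_i$ a vertex of $Y_i$, two sequences being identified when they agree for almost all $i$. Finitely many vertices span a simplex when their $i$-th terms span a simplex of $Y_i$ for almost all $i$. We write $X_\U$ when $Y_i=X$ for all $i$. Since there are only finitely many complexes on a given finite set of vertices, the definition yields:
\begin{itemize}
\item[(U1)] The finite subcomplexes of $X_\U$ are exactly the ultraproducts of sequences of subcomplexes with a bounded number of vertices.
\item[(U2)] For two such sequences, $Y=(Y_i)_\U$ is contained in $Y'=(Y'_i)_\U$ if and only if $Y_i\subset Y_i'$ for almost all $i$. In that case the pair $(Y',Y)$ is isomorphic to $(Y_i',Y_i)$ for almost all $i$.
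\item[(U3)] $(A*A')_\U=A_\U*A'_\U$.
\end{itemize}

Finally, we recall a theorem of Jackowski, which is only needed in Example \ref{prime}.

\begin{theorem}\cite{Jac}\label{jack}
Let $G$ be a finite $p$-group acting on a finite dimensional paracompact space $N$. If there is a continuous equivariant mapping from a contractible $G$-space into $N$, then some point of $N$ is fixed by $G$.
\end{theorem}

In \cite{Jac} the hypothesis is that $EG\times_GN\to BG$ induces an injection in zero-dimensional stable cohomotopy. This holds in the situation above: $EG$ maps equivariantly into every contractible $G$-space, hence into $N$, and so the projection has a section.

\section{Main result}

The proof is based on the following quantitative form of contractibility.

\begin{definition}
A complex $X$ is \emph{boundedly contractible} if for every $N$ there is $N'$ with the following property: each subcomplex $Y$ with at most $N$ vertices is contained in a subcomplex $Y'$ with at most $N'$ vertices such that the inclusion $Y\to Y'$ is null-homotopic.
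\end{definition}

\begin{lem}\label{ultra}
If $X_\U$ is contractible, then $X$ is boundedly contractible.
\end{lem}

\begin{proof}
Otherwise there are $N$ and subcomplexes $Y_i$ with at most $N$ vertices such that $Y_i$ is not null-homotopic in any subcomplex with at most $i$ vertices. The finite complex $Y=(Y_i)_\U$ is null-homotopic in $X_\U$ and, by compactness, in a finite subcomplex $Y'$. By (U1) and (U2), for almost all $i$ the complex $Y_i$ is null-homotopic in a copy of $Y'$ inside $X$. This is a contradiction when $i$ is large.
\end{proof}

Bounded contractibility gives Lipschitz retractions by the usual method of extending over skeleta (compare \cite{LaS}).

\begin{lem}\label{retract}
Let $X\subset\Delta_k(V)$ be a boundedly contractible complex with vertex set $V$. Then there is a Lipschitzian mapping
$$
r:(\ell_\infty(V),\|\cdot\|_\infty)\to (X,\|\cdot\|_1)
$$
which is the identity on $X$.
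\end{lem}

\begin{proof}
We first define a retraction $\rho:\Delta_{k+1}(V)\to X$. By induction on $j\le k+1$, we define $\rho$ on $\Delta_j(V)$ and find constants $M_j,N_j\ge1$ such that $\rho$ is the identity on $X\cap\Delta_j(V)$ and, on each simplex of $\Delta_j(V)$, it is $M_j$-Lipschitzian with values in a subcomplex with at most $N_j$ vertices. For $j=1$ we take the identity.

Let $\sigma$ be a simplex with $j+1$ vertices. If $\sigma\subset X$, let $\rho$ be the identity on $\sigma$. Otherwise, note that $\rho$ is $2M_j$-Lipschitzian on $\partial\sigma$ by Lemma \ref{glue}, and that it maps $\partial\sigma$ into a subcomplex $Y$ with at most $(j+1)N_j$ vertices. This subcomplex is null-homotopic in a subcomplex $Y'$ with at most $N'$ vertices, where $N'$ does not depend on $\sigma$. By relative simplicial approximation \cite{Zee}, there is a piecewise linear, hence Lipschitzian, homotopy $h:Y\times[0,1]\to Y'$ from the inclusion to a constant $c$. Only finitely many pairs $(Y',Y)$ can occur up to isomorphism. Therefore $h$ can be chosen with $|h|$ bounded independently of $\sigma$.

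Let $b$ be the barycentre of $\sigma$. Every $p\in\sigma\setminus\{b\}$ can be written as $p=(1-t)y+tb$, where $t$ is $j+1$ times the least barycentric coordinate of $p$ and $y=(p-tb)/(1-t)\in\partial\sigma$. Put
$$
\rho(p)=h(\rho(y),2t)\quad\text{if } t\le \tfrac12,\qquad \rho(p)=c\quad\text{if } t\ge\tfrac12\text{ or }p=b .
$$
On the set where $t\le1/2$, both $t$ and $y$ are Lipschitzian functions of $p$, with constants depending only on $j$. Since $\sigma$ is convex, $\rho$ is Lipschitzian on $\sigma$ with a constant independent of $\sigma$. This completes the induction, and Lemma \ref{glue} shows that $\rho$ is Lipschitzian on $\Delta_{k+1}(V)$.

It remains to map $\ell_\infty(V)$ into $\Delta_{k+1}(V)$. For $y\in\ell_\infty(V)$ define
$$
\tau(y)=\inf\big\{t\ge0:\ \#\{v: y_v>t\}\le k\big\},\qquad u(y)=\big((y_v-\tau(y))^+\big)_{v\in V}.
$$
The function $\tau$ is $1$-Lipschitzian and $u(y)$ has at most $k$ nonzero coordinates. Hence $\|u(y)-u(y')\|_1\le4k\|y-y'\|_\infty$. Fix a vertex $v_0$ and let
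$$
w(y)=\frac{u(y)+(1-\|u(y)\|_1)^+\,v_0}{\max\{1,\|u(y)\|_1\}}\in\Delta_{k+1}(V).
$$
The mapping $w$ is Lipschitzian and it is the identity on $\Delta_k(V)$. Thus $r=\rho\circ w$ is as required.
\end{proof}

The next lemma is the central step.

\begin{lem}\label{model}
Let $n$ be a positive integer with at least two distinct prime divisors. There are a countable set $V$, a complex $X\subset\Delta_6(V)$ with vertex set $V$, and a simplicial automorphism $g$ of $X$ such that $X_\U$ is contractible, $g^n=I$, and
$$
\|x-gx\|_1\ge\frac1{6n}\qquad\text{for all }x\in X.
$$
\end{lem}

\begin{proof}
\emph{Step 1: a two-dimensional complex.} Fix $m\ge2$. Let $G$ be a cyclic group of order $m$ with generator $a$, and let $\Lambda=\Z[G]$ be its group ring. Put
$$
\nu=1+a+\dots+a^{m-1},\qquad \theta=\sum_{i=1}^{m-1}(1+a+\dots+a^{i-1}).
$$
Then
\begin{equation}\label{ring}
(1-a)\nu=0,\qquad \nu^2=m\nu,\qquad \theta(1-a)=m-\nu .
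\end{equation}

Take a circle divided into $m$ edges, on which $a$ acts as the rotation by one edge, and fix one of its vertices $v$. For every $j\ge1$ and $0\le i<m$, attach an oriented loop $a^ix_j$ at the vertex $a^iv$. We say that this loop has index $j$. The group $G$ acts on the resulting graph $\Gamma$ and
$$
H_1(\Gamma)=\Z x_0\oplus\bigoplus_{j\ge1}\Lambda x_j,
$$
where $x_0=ax_0$ is the class of the circle. Consider the classes
$$
z_0=x_0+(1-a)x_1,\qquad z_j=\nu x_j+(1-a)x_{j+1}\quad(j\ge1).
$$
Each $z_j$ is represented by a closed edge path $\gamma_j$ of length at most $3m+2$ which uses only the circle and loops of index $j$ or $j+1$. Indeed, go once around the circle, running through the required loops on the way, and if $j\ge1$ go back around the circle.

For each $j\ge0$ attach $m$ discs to $\Gamma$ along $\gamma_j,a\gamma_j,\dots,a^{m-1}\gamma_j$, and say that they have index $j$. Let $A$ be the resulting space. The group $G$ acts on $A$ permuting the cells freely, so $a$ has no fixed point. The second barycentric subdivision makes $A$ a countable two-dimensional simplicial complex on which $G$ acts simplicially. Each cell is divided into a number of simplices bounded in terms of $m$.

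For a finite set $J\subset\{0,1,2,\dots\}$, let $A(J)$ consist of the circle, the loops with index in $J\cup(J+1)$, and the discs with index in $J$. It is a connected subcomplex whose number of vertices is bounded in terms of $m$ and $\#J$. Every simplex of $A$ lies in some $A(\{j\})$. Hence every subcomplex with at most $N$ vertices lies in some $A(J)$ with $\#J\le2^N$.

\medskip

\emph{Step 2: homology.} From \eqref{ring} we obtain $\theta^2(1-a)^2=m^2-m\nu$, and therefore
\begin{equation}\label{bd}
\begin{gathered}
\nu z_0=mx_0,\qquad \nu z_j=m\nu x_j\quad (j\ge1),\\
\theta^2(1-a)z_{j}=(m^2-m\nu)x_{j+1}\quad(j\ge0).
\end{gathered}
\end{equation}
Suppose that a finite sum $\sum_j\lambda_jz_j$, with $\lambda_j\in\Lambda$, vanishes. Multiplying it by $\nu$, we see from \eqref{bd} that the coefficients of each $\lambda_j$ add up to zero, that is, $\nu\lambda_j=0$. Multiplying it by $\theta^2(1-a)$, we get $m^2\lambda_j=m\nu\lambda_j=0$. So all the $\lambda_j$ vanish. This means that the cellular boundary operator is injective in dimension two, and consequently $H_2(A(J))=0$ for every $J$.

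The identities \eqref{bd} also give
$$
mx_0=\nu z_0,\qquad m^2x_j=\theta^2(1-a)z_{j-1}+\nu z_j\quad(j\ge1).
$$
Let $J'$ consist of $0$ and the nonnegative elements of $(J-1)\cup J\cup(J+1)$. The group $H_1(A(J))$ is generated by the circle and the loops of $A(J)$, and we have just seen that $m^2$ times each of them bounds in $A(J')$. Thus the image of
$$
\widetilde H_*(A(J))\to\widetilde H_*(A(J'))
$$
is annihilated by $m^2$, and $\#J'\le3\#J+1$.

Now every class in $\widetilde H_*(A_\U)$ comes from a finite subcomplex $(Y_i)_\U$. Choose sets $J_i$ of bounded cardinality with $Y_i\subset A(J_i)$. Applying (U2) to the pairs $(A(J_i'),Y_i)$, we conclude that
\begin{equation}\label{tors}
m^2\,\widetilde H_*(A_\U)=0 .
\end{equation}
In particular the free abelian group $\widetilde H_0(A_\U)$ is zero, so $A_\U$ is connected.

\medskip

\emph{Step 3: the join.} Write $n=mm'$ with $m,m'\ge2$ coprime. Let $(A,a)$ and $(A',a')$ be the complexes and automorphisms constructed for $m$ and $m'$. Put $X=A*A'$, and let $g$ act as $a$ on $A$ and as $a'$ on $A'$. The simplices of $X$ have at most six vertices, $g^n=I$, and $g$ has no fixed point.

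By (U3), $X_\U=A_\U*A'_\U$. By (J1) and \eqref{tors}, its reduced homology is annihilated by both $m^2$ and $(m')^2$, so it is zero. Then (J2) and (J3) show that $X_\U$ is contractible.

Finally, let $x\in X$ and choose a vertex $v$ with $x_v\ge1/6$. If $\|x-gx\|_1<1/(6n)$, then $\|x-g^jx\|_1<1/6$ for $0\le j<n$, so $(g^jx)_v>0$ for all these $j$. Hence the support of $x$ contains the whole orbit of $v$. This orbit then spans a simplex of $X$, whose barycentre is fixed by $g$, a contradiction.
\end{proof}

The last lemma places finite dimensional complexes inside an arbitrary noncompact convex set.

\begin{lem}\label{embed}
Let $C$ be a bounded subset of a Banach space with $\chi=\chi(C)>0$. There is a sequence $(x_i)$ in $C$ such that
$$
7^{-s}\chi\,\|c\|_1\le\Big\|\sum_ic_ix_i\Big\|\le3\chi\,\|c\|_1
$$
for every real sequence $c$ with at most $s$ nonzero terms and $\sum_i c_i=0$.
\end{lem}

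\begin{proof}
By scaling we may assume $\chi=1$. If $C$ were within distance $1/2$ of a finite dimensional subspace, we would have $\chi(C)\le1/2$. So we can choose $x_i\in C$ inductively, at distance at least $1/2$ from the span of $x_1,\dots,x_{i-1}$. Some ball of radius $3/2$ contains a subsequence. Passing to it, we also have $\|x_i-x_j\|\le3$ for all $i,j$.

Let $c$ be supported on $i_1<\dots<i_s$ and put $y_t=\sum_{l\le t}c_{i_l}(x_{i_l}-x_{i_1})$. Then $y_s=\sum_ic_ix_i$, which gives the upper estimate. For $t\ge2$ we have $|c_{i_t}|\le2\|y_t\|$, and hence
$$
\|y_{t-1}\|\le\|y_t\|+3|c_{i_t}|\le7\|y_t\|.
$$
Thus $|c_{i_t}|\le2\cdot7^{s-t}\|y_s\|$ for $t\ge2$, and $\|c\|_1\le2\sum_{t\ge2}|c_{i_t}|\le7^s\|y_s\|$.
\end{proof}

We can now state the main theorem. Its smallest case is $n=6$.

\begin{theorem}\label{main}
Let $n$ be a positive integer with at least two distinct prime divisors. There is a constant $L_n\ge1$, depending only on $n$, with the following property. If $C$ is a convex bounded subset of a Banach space $E$ and $\chi(C)>0$, then there are uniformly $L_n$-Lipschitzian mappings $T_1,T_2:E\to C$ such that
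\begin{itemize}
\item[(i)] $T_1^{n+1}=T_1$ and $T_2^{n+1}=T_2$;
\item[(ii)] $\|x-T_1x\|\ge\chi(C)/L_n$ for every $x\in E$;
\item[(iii)] $T_2$ has no fixed point and $\inf_{x\in C}\|x-T_2x\|=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $X$, $V$ and $g$ be given by Lemma \ref{model}. By Lemmas \ref{ultra} and \ref{retract} there is a Lipschitzian retraction $r:\ell_\infty(V)\to X$. The set $Z_1=X$ will be the model for $T_1$.

To obtain a model for $T_2$, let $W=\{w_1,w_2,\dots\}$ be a set of new vertices, regarded as a zero-dimensional complex. Put $V'=V\cup W$ and $X'=X*W\subset\Delta_7(V')$, and extend $g$ to $X'$ by $gw_i=w_i$. The complex $X'_\U=X_\U*W_\U$ is contractible by (J1)--(J3). So there is a Lipschitzian retraction $r':\ell_\infty(V')\to X'$. Define
$$
Z_2=\{(1-t)w_i+tx:\ i\ge1,\ x\in X,\ 1/i\le t\le1\}.
$$
This set is invariant under $g$, which moves the point $(1-t)w_i+tx$ a distance $t\|x-gx\|_1$. Therefore $g$ has no fixed point in $Z_2$, while its minimal displacement on $Z_2$ is zero.

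Let $\kappa:X'\to Z_2$ be the identity on $Z_2$, and put
$$
\kappa\big((1-t)w_i+tx\big)=\Big(1-\frac1i\Big)w_i+\frac1i\,r(itx)\qquad\text{if }0\le t\le\frac1i .
$$
The two definitions agree when $t=1/i$. They divide each simplex of $X'$ into at most two closed convex pieces, on which $\kappa$ has Lipschitz constant at most $\max\{1,|r|\}$. By Lemma \ref{glue}, $\kappa$ is Lipschitzian.

We have obtained retractions $r_l:\ell_\infty(V')\to Z_l$ for $l=1,2$, namely $r_1(y)=r(y|_V)$ and $r_2=\kappa\circ r'$. Their Lipschitz constants, from $\|\cdot\|_\infty$ to $\|\cdot\|_1$, are bounded by a number $M\ge1$ which depends only on $n$.

\medskip

Now let $\chi=\chi(C)$, and index the sequence of Lemma \ref{embed} by the countable set $V'$. Since $C$ is convex, the formula $\iota(z)=\sum_vz_vx_v$ defines a mapping $\iota:\Delta_7(V')\to C$, and
$$
7^{-14}\chi\,\|z-z'\|_1\le\|\iota z-\iota z'\|\le3\chi\,\|z-z'\|_1 .
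$$
Each coordinate of $\iota^{-1}$ is a $(7^{14}/\chi)$-Lipschitzian function with values in $[0,1]$. By McShane's extension theorem followed by truncation, it extends to $E$ with the same constant and with values in $[0,1]$. This gives a $(7^{14}/\chi)$-Lipschitzian mapping $F:E\to\ell_\infty(V')$ with $F\circ\iota=I$. Define
$$
R_l=r_l\circ F:E\to Z_l,\qquad T_l=\iota\circ g\circ R_l\qquad(l=1,2).
$$
Since $R_l\circ\iota$ is the identity on $Z_l$, we have
$$
T_l^j=\iota\circ g^j\circ R_l\quad(j\ge1),\qquad R_l\circ T_l=g\circ R_l .
$$
As $g$ is an isometry with $g^n=I$, the first identity gives (i) and the bound $|T_l^j|\le3\cdot7^{14}M$ for all $j$. The second one gives
$$
\frac{7^{14}M}{\chi}\,\|x-T_lx\|\ge\|R_lx-gR_lx\|_1\qquad(x\in E).
$$
The right-hand side is at least $1/(6n)$ for $l=1$, and it is positive for $l=2$. Finally, $\|\iota z-T_2\iota z\|\le3\chi\|z-gz\|_1$ for $z\in Z_2$, and this can be made arbitrarily small. Thus the theorem holds with $L_n=6n\cdot7^{14}M$.
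\end{proof}

From now on we write $L=L_6$.

\begin{cor}\label{char}
For a nonempty closed convex subset $C$ of a Banach space, the following are equivalent:
\begin{itemize}
\item[(a)] $C$ is compact.
\item[(b)] Every uniformly Lipschitzian mapping $T:C\to C$ has a fixed point.
\item[(c)] Every uniformly $L$-Lipschitzian mapping $T:C\to C$ has a fixed point.
\item[(d)] $C$ has the fixed point property for nonexpansive mappings with respect to every metric which is Lipschitz equivalent to the metric of the norm.
\end{itemize}
If $C$ is bounded, they are also equivalent to:
\begin{itemize}
\item[(e)] Every $L$-Lipschitzian mapping $T:C\to C$ with $T^7=T$ has a fixed point.
\end{itemize}
\end{cor}

\begin{proof}
By Schauder's theorem, (a) implies all the other conditions. Clearly (b) implies (c). Also (d) implies (b), because a uniformly Lipschitzian mapping is nonexpansive for the equivalent metric $\sup_{j\ge0}\|T^jx-T^jy\|$.

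Assume that $C$ is not compact. If its intersection with some closed ball is not compact, Theorem \ref{main} applied to that intersection shows that (c) and (e) fail. Otherwise $C$ is unbounded and its bounded subsets are relatively compact. Fix $x_0\in C$ and take $x_i\in C$ with $\|x_i\|\to\infty$. The vectors $(x_i-x_0)/\|x_i-x_0\|$ have a cluster point $u$, and $x_0+tu\in C$ for all $t\ge0$. If $f$ is a functional with $\|f\|=f(u)=1$, then
$$
Tx=x_0+\big(1+\max\{0,f(x-x_0)\}\big)u
$$
is nonexpansive and fixed point free. So (c) fails again.
\end{proof}

Thus there is a gap. On a given closed convex set, either uniformly Lipschitzian mappings have fixed points whatever their constant, or this already fails for the constant $L$. For affine mappings weak compactness is enough to remove the bound on the constant. For general mappings we obtain:

\begin{cor}
A Banach space has the Schur property if and only if all its nonempty weakly compact convex subsets have the fixed point property for uniformly Lipschitzian mappings.
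\end{cor}

\begin{proof}
In a space with the Schur property, weakly compact sets are compact. Any other space contains a normalized weakly null sequence, whose closed convex hull is weakly compact and not compact. Apply Corollary \ref{char}.
\end{proof}

For unit balls, and under structural assumptions on the space, H\"older mappings of the following kind were constructed in \cite{BF} and \cite[Question 11.3]{AA}. The next result removes those assumptions and answers Questions $\mathcal Q3$ and $\mathcal Q4$ of \cite{BF} for every infinite dimensional space.

\begin{cor}
Let $C$ be a noncompact closed convex bounded subset of a Banach space, $0<\alpha<1$ and $\lambda>0$. There is a fixed point free mapping $T:C\to C$ with $d(T)=0$ such that
$$
\|T^jx-T^jy\|\le\lambda\|x-y\|^\alpha\qquad(x,y\in C,\ j\ge1).
$$
\end{cor}

\begin{proof}
Fix $x_0\in C$ and $0<s<1$. Let $T$ be the mapping $T_2$ given by Theorem \ref{main} for $n=6$ and the set $x_0+s(C-x_0)$. Then
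$$
\|T^jx-T^jy\|\le\min\{L\|x-y\|,\ s\operatorname{diam}C\}\le L^\alpha(s\operatorname{diam}C)^{1-\alpha}\|x-y\|^\alpha ,
$$
and it suffices to take $s$ small.
\end{proof}

\section{Some sharp examples}

In this section we examine how far Theorem \ref{main} can be improved. Our proof gives no reasonable numerical value for $L$, and we do not know the best one. It cannot be close to $1$, since the results for Hilbert space quoted in the Introduction give $L\ge\sqrt2$ \cite{Lif}, and indeed $L\ge\pi/2$ \cite{Ma}.

The estimate (ii) has the right order, because $d(T)\le2\chi(C)$ for every continuous $T:C\to C$. Indeed, for $r>2\chi(C)$ the set $C$ is covered by finitely many open balls of radius $r$ centred in $C$. The associated Schauder projection $P$ onto the convex hull of the centres moves each point less than $r$. By Brouwer's theorem $PT$ has a fixed point $x$, and then $\|x-Tx\|<r$.

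Next we show that the condition on $n$ is necessary for (ii), even for continuous mappings.

\begin{example}\label{prime}
Consider the noncompact closed convex bounded set
$$
C=\Big\{x\in\ell_2:\ x_i\ge0\text{ for all }i,\ \ \sum_ix_i\le1\Big\}.
$$
We claim that, if $n$ is a power of a prime, then $d(T)=0$ for every continuous mapping $T:C\to C$ with $T^{n+1}=T$.

The mapping $T^n$ is a retraction of $C$ onto a set $A$, which is therefore contractible. Moreover, $T$ generates an action of the cyclic group $G$ of order $n$ on $A$. Assume that $d(T)=\delta>0$. Since $\|x-y\|_2^2\le2\|x-y\|_\infty$ on $C$, we have $\|x-Tx\|_\infty\ge2\varepsilon$ for all $x\in C$, where $\varepsilon=\delta^2/4$.

Let $q(x)=((x_i-\varepsilon)^+)_i$. The mapping $q$ is continuous, and $q(x)$ has at most $1/\varepsilon$ nonzero coordinates. Also $q(x)\ne q(Tx)$, because $q(x)=q(y)$ implies $\|x-y\|_\infty\le\varepsilon$.

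Let $N\subset(\ell_2)^n$ be the set of nonconstant $n$-tuples of vectors having at most $1/\varepsilon$ nonzero coordinates each. The group $G$ acts on $N$ by cyclic shifts, and no point is fixed by $G$. The metric space $N$ is a countable union of closed subsets, each contained in a linear subspace of dimension at most $n/\varepsilon$. By the countable sum theorem of dimension theory, $N$ is finite dimensional. But
$$
x\mapsto\big(q(x),q(Tx),\dots,q(T^{n-1}x)\big)
$$
is a continuous equivariant mapping from $A$ into $N$. This contradicts Theorem \ref{jack} and proves the claim.
\end{example}

Since mappings with $T^2=T$ have fixed points, Theorem \ref{main} and Example \ref{prime} determine the admissible periods.

\begin{cor}
For a positive integer $n$ the following are equivalent:
\begin{itemize}
\item[(a)] Every noncompact closed convex bounded subset of a Banach space admits a Lipschitzian self-mapping with $T^{n+1}=T$ and $d(T)>0$.
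\item[(b)] The integer $n$ has at least two distinct prime divisors.
\end{itemize}
\end{cor}

We do not know whether the Lipschitzian mappings in Example \ref{prime} must have actual fixed points. Finally, we show that the identity $T^{n+1}=T$ cannot be replaced with $T^n=I$ for any $n$.

\begin{example}
Let $p=3/2$. In the Hilbert space $\R\oplus_2\ell_2$, whose coordinates we index by $0,1,2,\dots$, consider
$$
C=\{(t,y):\ \|y\|_p\le t\le1\}.
$$
This set is closed, convex and bounded. It is not compact, since it contains the points $(1,e_i)$. We claim that every bi-Lipschitz bijection $h:C\to C$ fixes the origin. In particular, so does every periodic Lipschitzian mapping.

Let $|h|,|h^{-1}|\le M$, and suppose that $z=(t,y)=h^{-1}(0)$ is not the origin, so that $t>0$. Fix $d\in\N$. Choose $0<\rho<1/2$ with $d(2\rho)^p\le\rho\sqrt t$, and then choose $d$ indices $i\ge1$ with $|y_i|\le\rho$. Let $S$ be the sphere of radius $\rho$ in the span of the corresponding unit vectors of $\ell_2$. For $u\in S$,
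$$
\|(1-\rho)y+u\|_p^p\le((1-\rho)t)^p+\rho\sqrt t\le((1-\rho)t+\rho)^p .
$$
Hence the point
$$
z_u=\big((1-\rho)t+\rho,\ (1-\rho)y+u\big)
$$
belongs to $C$, and $\|z_u-z\|\le2\rho$. It follows that the coordinate of index $0$ of $h(z_u)$ is at most $2M\rho$. By the definition of $C$, we get $\|h(z_u)\|_p\le4M\rho$.

The mapping $f(u)=(h(z_u)-h(z_{-u}))/\rho$ is continuous and odd on $S$, and it satisfies
$$
\|f(u)\|_p\le8M,\qquad\|f(u)\|_2\ge2/M.
$$
Since $\|f\|_2^2\le\|f\|_\infty^{1/2}\|f\|_p^p$, there is $\varepsilon>0$, depending only on $M$, such that $\|f(u)\|_\infty>\varepsilon$ on $S$. Fix an integer $k\ge(8M/\varepsilon)^p$, which does not depend on $d$, and put
$$
\varphi_i(u)=\operatorname{sign}(f_i(u))\,(|f_i(u)|-\varepsilon)^+ .
$$
For each $u$, at least one and at most $k$ of these numbers are nonzero. As $f(S)$ is compact, only finitely many of the functions $\varphi_i$ are not identically zero. Therefore
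$$
u\mapsto\Big(\sum_i(i+1)^l\varphi_i(u)\Big)_{l=0}^{k-1}
$$
is a continuous odd mapping from $S$ into $\R^k$. It has no zeros, because Vandermonde matrices with distinct nodes are invertible. The Borsuk--Ulam theorem gives $d\le k$, a contradiction since $d$ was arbitrary.
\end{example}

\end{document}
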